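\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\O{{\cal O}}
\def\TT{{\cal T}}
\def\f{\frac}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{\bf The Sharp Unitarity Limit of Compactified\\ Five Dimensional Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gauge theory with a compact fifth dimension loses tree-level unitarity through the growing number of its Kaluza-Klein (KK) channels. We solve this coupled-channel problem for flat $SU(m)$ Yang-Mills theory, keeping every open two-particle channel, all helicities, angular momenta and colors, and the exact phase space. The partial-wave matrix factorizes at any radius, and we determine its largest eigenvalue with an error that vanishes when many levels are open. On a circle the result is the five dimensional limit, $E\le 192\pi/(23mg_5^2)\simeq 26.2/(mg_5^2)$. On the orbifold $S^1/Z_2$ the optimal limit is instead $E\le(15.8\pm0.1)/(mg_5^2)$. The factor of $1.66$ between the two persists at arbitrarily large radius. It is due to a scalar color-singlet state, made mostly of transverse gauge bosons, which is localized at an orbifold fixed point.
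\end{abstract}

When a gauge field extends into a compact extra dimension, a four-dimensional observer sees a Kaluza-Klein (KK) tower of massive spin-1 particles. Chivukula, Dicus and He \cite{CDH} showed that exchanges within the tower remove the energy growth of longitudinal scattering. Such cancellations have since been expressed as sum rules for general boundary conditions, internal spaces and particle spectra \cite{CGMPT,BH,recent}. The five-dimensional (5D) theory is still nonrenormalizable, and its range of validity is limited by the number of open channels. The location of this limit decides how many KK levels can be treated perturbatively.

For gauge group $SU(m)$ and coupling $g_5$ on the orbifold $S^1/Z_2$ of radius $R$, ref.\,\cite{CDH} used a trial state of longitudinal pairs from the first $N$ levels to estimate $N/R\lesssim 8\pi^2/(mg_5^2)$, up to an undetermined factor of order one. Transverse polarizations were added to the trial state in \cite{CDHN}, where the spin-0 wave of the uncompactified theory was also used to bound the center-of-mass energy,\footnote{Ref.\,\cite{CDH} quotes $96\pi/23$ in place of $192\pi/23$. That value omits the factor for identical particles, which is included in \cite{CDHN} and here.}
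\beq
E~\le~\f{192\pi}{23\,m\,g_5^2}\,.
\label{bulk}
\eeq
Later studies included phase-space factors, brane kinetic terms and warping \cite{Papucci,MNPR,HSY}. Since high energies probe short distances, the limit has generally been attributed to the bulk dynamics \cite{CDHN,MNPR}. Naive dimensional analysis gives the same conclusion unless new interactions are placed at the fixed points \cite{Papucci}. To our knowledge, the largest eigenvalue of the complete coupled-channel matrix has not been determined.

In this letter we determine it, and find that the orbifold limit is not the bulk one. Let $S=1+2i\TT$, with $\TT$ the tree-level transition matrix on all two-particle states of four-dimensional center-of-mass energy $E$. The usual criterion of tree-level unitarity \cite{LQT} is that its largest eigenvalue in modulus obey $\|\TT\|\le1/2$. We prove that
\beq
\|\TT\|=\f{m\,g_5^2E}{128\pi}\,\big[\lambda+\O(\epsilon)\big]\,,\qquad
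\begin{cases}
\lambda=23/3 & \text{on } S^1,\\
\lambda=\lambda_*\,,\quad 12.67<\lambda_*<12.77 & \text{on } S^1/Z_2\,,
\end{cases}
\label{main}
\eeq
where $\lambda_*$ is a pure number, independent of $m$. The error is
\beq
\epsilon=\f{1}{\sqrt\nu}\left[\sqrt{\ln\nu}+\f{\ln(2/\theta_0)}{\sqrt d}\right],\qquad \nu=ER\ge2\,,
\label{eps}
\eeq
with an absolute implied constant. Here $\theta_0\le1$ is the forward angular cut required by the Coulomb pole of massless exchange, and $d\in(0,1]$ is the distance from $\nu$ down to the last threshold, the largest integer below $\nu$. Neither affects $\lambda$. We first find the partial waves of the 5D theory for all polarizations, then express the KK matrix exactly in terms of the 5D operator, and finally bound its spectrum from both sides.

We take the action to be the integral of
\beq
{\cal L}_5=-\f14F^a_{MN}F^{aMN}\,,\qquad
F^a_{MN}=\partial_MA^a_N-\partial_NA^a_M+g_5C^{abc}A^b_MA^c_N\,,
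\eeq
with no boundary terms, and begin in infinite space. In the center-of-mass frame let particles $1,2$ (colors $a,b$) move along $\pm n$ and particles $3,4$ (colors $c,d$) along $\pm n'$. Here $n,n'\in S^3$ and $n\cdot n'=\cos\Theta$. For each particle choose as polarizations two fixed unit normals to the scattering plane, and the vector in that plane obtained by rotating its direction of motion through $+90^\circ$. With $\delta_{ij}$ the Kronecker symbol of these labels and $s,t,u$ the 5D invariants, the familiar four-gluon amplitude reads
\beq
{\cal M}=2g_5^2\left(\f{c_t}{st}+\f{c_u}{su}\right)
\big(su\,\delta_{13}\delta_{24}+st\,\delta_{14}\delta_{23}+tu\,\delta_{12}\delta_{34}\big)\,,
\label{amp}
\eeq
where $c_t=C^{ace}C^{bde}$ and $c_u=C^{ade}C^{bce}$.

To verify this form, note that the normal components interact as adjoint scalars. For them, $t$-channel exchange and the quartic vertex give $g_5^2[c_t(u-s)/t-c_t+2c_u]$ as the coefficient of $\delta_{13}\delta_{24}$, and crossing gives the other two terms. By the $O(2)$ symmetry of the normal directions, every other nonzero amplitude involves at most one such direction and is an amplitude of four-dimensional Yang-Mills theory. There the processes $++\to++$, $+-\to+-$, $+-\to-+$ and their mirror images are the only nonzero ones. They equal the prefactor of (\ref{amp}) times $\pm s^2,\pm u^2,\pm t^2$ \cite{PT}, since the amplitudes are real in our basis. Half their sum must be the all-normal result $st+tu+su=-(s^2+t^2+u^2)/2$. All three signs are therefore negative, as in (\ref{amp}).

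A two-particle wave function is a rank-two tangent tensor $\psi(n)$ on $S^3$ carrying two color indices. On Bose-symmetric states the $c_t$ and $c_u$ terms contribute equally. The 5D phase space of two identical particles is $\sqrt s/(128\pi)$, so
\beq
\TT_5=\f{g_5^2\sqrt s}{128\pi}\;c_t\,K\,,\qquad
k(n',n)=2\left[\f ut\,\delta_{13}\delta_{24}+\delta_{14}\delta_{23}+\f us\,\delta_{12}\delta_{34}\right],
\label{T5}
\eeq
where $K$ is the operator with kernel $k$ in the unit-normalized measure on $S^3$. As a color operator, $c_t$ equals $m$ on the singlet and $m/2$, $0$ or $\pm1$ on the other representations. With $\zeta=\sin^2(\Theta/2)$, the matrix $k/2$ has eigenvalues $1/\zeta$, $1/\zeta-2$ and $1/\zeta-3(1-\zeta)$. Hence
\beq
\|k\|\le\f{4}{1-\cos\Theta}\,,\qquad
\|K\|\le\f2\pi\int_0^\pi\! d\Theta\,\f{4\sin^2\Theta}{1-\cos\Theta}=8\,.
\label{crude}
\eeq
In particular, $\|c_tK\|\le4m$ outside the singlet channel.

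In the singlet channel Bose symmetry reads $\psi(-n)=\psi(n)^{\rm T}$. Using it and $s+t+u=0$, we may replace the kernel by
\beq
k~\to~\f{4}{1-\cos\Theta}\,U\otimes U-|\eta'\ra\la\eta|\,,\qquad \eta={\bf 1}-2\,e\otimes e\,.
\label{singlet}
\eeq
Here $U$ is parallel transport along the great circle from $n$ to $n'$, $e$ is the unit tangent to that circle at $n$, and $\eta'$ is the same tensor at $n'$. The two polarizations combine to spin $S=0,1,2$. The tensor $\eta$ has zero spin projection on $e$, and its parts of spin $0,1,2$ have squared norms $1/3,\,0,\,8/3$. The $SO(4)$ representation $(j,j')$ occurs once for each $S$ with $|j-j'|\le S\le j+j'$ and $j-j'$ an integer. Since $n\to-n$ acts on it as $(-1)^{2j}$, Bose symmetry keeps $S=0,2$ for integer $j$ and $S=1$ for half-integer $j$.

We can now use the standard $SO(4)$ partial-wave projection \cite{O4}. On the basis state $|j\mu\,j'\mu'\ra$, motion along the great circle acts as $e^{i(\mu-\mu')\Theta}$, and the spin projection on $e$ is $\tau=\mu+\mu'$. A kernel with components $k_{S'S\tau}(\Theta)$ in parallel-transported frames has the reduced matrix
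\beq
K_{S'S}=\sum_{\mu,\mu'}\f{\la j\mu\,j'\mu'|S'\tau\ra\la j\mu\,j'\mu'|S\tau\ra}{\sqrt{(2S'+1)(2S+1)}}\;
\f2\pi\int_0^\pi\! d\Theta\,\sin^2\Theta\;k_{S'S\tau}\,\cos[(\mu-\mu')\Theta]\,.
\eeq
For (\ref{singlet}) the integrals are elementary and leave only a few terms:
\begin{align}
K_{S'S}={}&\f{8\,\delta_{S'S}}{2S+1}\sum_{\mu,\mu'}\la j\mu\,j'\mu'|S\tau\ra^2
\Big(\delta_{\mu\mu'}+\f12\delta_{|\mu-\mu'|,1}\Big)\nonumber\\
&-\gamma_{S'}\gamma_S\big[b_{S'}(0)b_S(0)-b_{S'}(1)b_S(1)\big]\,,
\label{waves}
\end{align}
where $b_S(\mu)=\la j\,\mu\;j'\,{-\mu}|S0\ra$ and $(\gamma_0^2,\gamma_1^2,\gamma_2^2)=(1/3,\,0,\,8/15)$. For $j=j'$, put $X=j(j+1)$ and $Y=X(4X-3)$. The tabulated Clebsch-Gordan coefficients then give
\beq
K=\begin{cases}
\dfrac{23}{3}\,, & j=0\,,\\[3mm]
\dfrac{8}{2j+1}\left(1+\dfrac1{2X}\right)=\dfrac{20}3,~\dfrac{34}{15},~\ldots\,, & j=\f12,\f32,\ldots\,,\\[4mm]
\dfrac1{2j+1}\begin{pmatrix}8&\sqrt{8/Y}\\ \sqrt{8/Y}&~8+8(4X+3)/Y\end{pmatrix}, & j=1,2,\ldots\,.
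\end{cases}
\label{table}
\eeq
The sign of the off-diagonal entry depends on the basis and will be fixed below. These blocks are positive, and in each series their entries decrease with $j$. For $j=1$ the entries are $8/3$, $2/(3\sqrt5)$ and $28/5$, and both eigenvalues are below $17/3$. For integer $j\ge2$ both are below $2$.

For $j\ne j'$ an estimate suffices. Take $j>j'$. The sum in (\ref{waves}) has $|\mu|\le(S+1)/2$, and at fixed $\mu$ the squared coefficients add up to at most $(2S+1)/(2j+1)$. If $S=1$, then $j\ge3/2$ and $K\le8\cdot\f24$. If $S=2$, then $j\ge2$ and $b_2(1)^2\le1/2$, so $K\le8\cdot\f35+\f4{15}$. Also $K\ge-\la\eta|\eta\ra=-3$ in every wave. Thus all singlet waves other than $(0,0)$ and $(\f12,\f12)$ lie between $-3$ and $17/3$. The largest wave is $23/3$, which reproduces (\ref{bulk}) and shows that no other two-particle state improves that bound in infinite space.

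We next compactify on a circle, with four-dimensional coupling $g$. The tree amplitudes are those of the 5D theory at fifth momenta $\ell_i/R$, $\ell_i\in{\mathbb Z}$, with $g_5^2$ replaced by $g^2$. Orbifold amplitudes are their projections onto even states. This construction is developed systematically in \cite{LHH}. The useful labels for a two-particle channel are
\beq
x=\f{\ell_1+\ell_2}{\nu}\,,\qquad y=\f{\ell_1-\ell_2}{\nu}\,,\qquad\text{with}\quad w(x)\equiv\sqrt{1-x^2}\,.
\eeq
The channel is open when $|x|,|y|<1$. At fixed KK parity $(-1)^{\ell_1+\ell_2}$, the variables $x$ and $y$ run independently over the same lattice, of spacing $h=2/\nu$. If the three-momenta are $\pm p\,\hat p$, the phase-space factor is exactly a product,
\beq
2p/E=w(x)\,w(y)\,.
\eeq
On the circle $x$ is conserved. Particle 1 has energy $E(1+xy)/2$, and a boost of velocity $x$ along $x^5$ leads to the 5D center-of-mass frame, in which
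\beq
\sqrt s=E\,w(x)\,,\qquad n=\big(w(y)\,\hat p,\;y\big)\,.
\eeq

For each particle we now use two polarizations orthogonal to $\hat p$ and to the $x^5$ axis, and a third, $L$, lying in their plane with positive fifth component. For $\ell_i\ne0$ this is the longitudinal state, up to a sign and a gauge transformation. The boost does not change the first two vectors. It also preserves $L$, because in the $2+1$ dimensions on which it acts a null momentum has only one polarization, whose sign is fixed by continuity. The amplitude (\ref{amp}) is scale invariant, so in this basis it is {\it independent of $x$}. The transition matrix for identical particles has the kernel $\sqrt{(2p/E)(2p'/E)}\,{\cal M}/(32\pi)$ in the measure $d\Omega/4\pi$. We therefore obtain, at any energy and radius,
\beq
\TT_{S^1}=\f{g^2\nu}{64}\;c_t\,w(x)\,K_\nu\,,\qquad
(K_\nu\psi)(y)=h\sum_{y'}G(y,y')\,\psi(y')\,.
\label{circle}
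\eeq
Here $G(y,y')$ acts on $\hat p$ and the polarizations, with kernel $(2/\pi)\sqrt{w(y)w(y')}\;k(n,n')$. Only the terms with $y=y'$, which describe zero-mode exchange, are singular. In those terms we omit scattering angles below $\theta_0$.

The reflection $x^5\to-x^5$ acts on particle $i$ by an operator $r_i$, which reverses $\ell_i$ and multiplies by $\sigma_i=+1$ for transverse and $\sigma_i=-1$ for $L$ polarization. In particular
\beq
(r_2\psi)(x,y)=\sigma_2\,\psi(y,x)\,,
\eeq
so reflecting one particle interchanges the total and relative fifth momenta. The orbifold states are the Bose-symmetric states with $r_1=r_2=1$.\footnote{As a check, take $\ell\ell\to\ell'\ell'$ with $0<\ell,\ell'\ll\nu$ and $\ell\ne\ell'$. Then $L$ is normal to the scattering plane, and the projection of (\ref{amp}) gives $g^2(3+c^2)[c_t/(1-c)+c_u/(1+c)]$, with $c=\cos\Theta$. For $\ell=\ell'$ it gives $3/2$ times this. By the Jacobi identity these are the longitudinal amplitudes of \cite{CDH}.} The operator (\ref{circle}) commutes with $r_1r_2$. Projecting it, and using $g^2=g_5^2/(\pi R)$, gives the complete orbifold matrix,
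\beq
\TT=\f{mg_5^2E}{128\pi}\,H_\nu\,,\qquad
H_\nu=\f{c_t}{m}\,\big[\,w(x)K_\nu+r_2\,w(x)K_\nu\,r_2\,\big]\,.
\label{orb}
\eeq

We now show that $K_\nu$ converges to the 5D operator. The normalized measure on $S^3$ is $d\rho(y)\,d\Omega/4\pi$, with $d\rho=(2/\pi)w\,dy$. After a rescaling of wave functions, the integral operator with kernel $G$ is thus $K$ itself. We set $w$ and $G$ to zero outside $(-1,1)$, and regard lattice functions as step functions on cells of width $h$. The claim is
\beq
\|K_\nu-K\|=\O(\epsilon)\,.
\label{conv}
\eeq
Abbreviate $w=w(y)$, $w'=w(y')$ and $\Delta=|y-y'|$. The numbers $A_\pm=1-yy'\pm ww'$ have product $\Delta^2$, so we may write $A_\pm=\Delta e^{\pm q}$ and $ww'=\Delta\sinh q$. Averaging the first bound in (\ref{crude}) over $\hat p$ gives
\beq
\|G\|\le\f{4}{\pi\sqrt{ww'}}\ln\f{A_+}{A_-}=\f{8q}{\pi\sqrt{\Delta\sinh q}}\le\f{3}{\sqrt\Delta}\,,
\label{G}
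\eeq
since $\sinh q\ge q+q^3/6\ge\sqrt{2/3}\,q^2$.

The derivative of $k$ along $S^3$ is $\O(|n-n'|^{-3})$. This includes the neighborhood of $n'=-n$, where $\delta_{14}\delta_{23}$ is smooth and the other two structures are multiplied by $u=\O(\sin^2\Theta)$. Moreover $|\partial_yn|=1/w$, $|n-n'|^2\ge2A_-=2\Delta^2/A_+$, and $A_+=\O(w^2+\Delta)$. It follows that $1/(w|n-n'|)=\O(\Delta^{-1}+w^{-2})$, and so
\beq
\|\partial_yG\|\le{\rm const}\cdot\Delta^{-1/2}\big(\Delta^{-1}+w^{-2}\big)\,,
\label{dG}
\eeq
with the same bound for $y\leftrightarrow y'$.

Let $\phi(z)=\min(1,h/|z|)$. Use (\ref{G}) when $y$ or $y'$ is within a few cells of the other or of $\pm1$, and (\ref{dG}) elsewhere. The step kernel without its diagonal cells then differs from $G$ by at most a constant times
\beq
\Delta^{-1/2}\big[\phi(\Delta)+\phi(1-y^2)+\phi(1-y'^2)\big]\,,
\eeq
and both kernels vanish unless $|y|,|y'|\le2$. The first term, which also controls the region $\Delta<h$, has row and column integrals $\O(\sqrt h)$. On $\Delta>h$ the other two have squared Hilbert-Schmidt norm $\O(h\ln\nu)$. Finally, each diagonal term has norm at most $(4h/\pi w)\ln[2/(1-\cos\theta_0)]$, and $w^2\ge d/\nu$ in every open channel. This proves (\ref{conv}), uniformly in angular momentum.

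For the circle, $g^2=g_5^2/(2\pi R)$ and the largest value of $w(x)$ is $w(0)=1$. Eqns.\,(\ref{circle}) and (\ref{conv}) thus establish the first line of (\ref{main}). For the orbifold we need the spectrum of the operator $H$ obtained from (\ref{orb}) by replacing $K_\nu$ with $K$ and the lattice with the measure $d\rho(x)\,d\rho(y)$. On orbifold states,
\beq
\la\psi|H|\psi\ra=2\,\la\psi|\,(c_t/m)\,w(x)\,K\,|\psi\ra\,.
\label{form}
\eeq
Outside the color singlet $\|H\|\le8$, and in the singlet $H\ge-6$. We treat the singlet states according to their four-dimensional spin and parity $J^P$.

Consider first $J\ge1$. The representation $(0,0)$ is absent, so $K\le17/3+\Pi$, where $\Pi$ projects onto the $J=1$ part of $(\f12,\f12)$. Its normalized states are $\sqrt{2/3}\,\varepsilon_{ijkl}n_kv_l$, with $v$ a unit vector orthogonal to the $x^5$ axis. In $\Pi r_2\Pi$ their transverse-$L$ and $L$-transverse components cancel, because they have opposite $\sigma_2$. The doubly transverse component has amplitude $(2/\sqrt3)\,y\,(v\cdot\hat p)$, up to sign. Hence $\Pi r_2\Pi$ has kernel $\f49xy$ and norm $\f49\int y^2d\rho=\f19$. Two projectors obey $\|\Pi+\Pi'\|\le1+\|\Pi\Pi'\|$. Taking $\Pi'=r_2\Pi r_2$, we find
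\beq
H\le\f{34}3+\f{10}{9}<12.45\qquad(J\ge1)\,.
\label{J1}
\eeq

For $J=0$ we bound $H$ by block-diagonal operators, in the spirit of the method of intermediate problems \cite{BF}. Let $P$ project onto a finite-dimensional space of functions of $x$, and put $W=PwP$ and $V=(1-P)wP$. Then $V^\dagger V=Pw^2P-W^2$. From $w\le1$ and $2\,{\rm Re}\la f'|Vf\ra\le3\|Vf\|^2+\f13\|f'\|^2$ we get
\beq
w~\le~\widehat W\oplus\f43\,,\qquad \widehat W=W+3\,(Pw^2P-W^2)\,.
\label{block}
\eeq
The moments needed below are $\int w^r d\rho=\f8{3\pi},\,\f34,\,\f{32}{15\pi},\,\f58,\,\f{64}{35\pi},\,\f{35}{64}$ for $r=1,\ldots,6$.

The $0^-$ states are multiples of the antisymmetric transverse tensor, and belong to $(j,j)$ with half-integer $j$. By (\ref{table}), $K=20/3$ on the function $2w/\sqrt3$, and $0\le K\le34/15$ on its complement. Let $P$ project onto this function. Then $W=128/(45\pi)$, $Pw^2P=5/6$ and $\widehat W<0.9462$. Split $\psi$ according to whether both, one, or neither of its two arguments lies in the range of $P$. In the second case the two pieces have equal norm, since $r_2\psi=\psi$. The three parts give
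\beq
H\le\max\left\{\f{40}3\widehat W,~~\f43\cdot\f{20}3+\f{34}{15}\,,~~\f83\cdot\f{34}{15}\right\}<12.62\qquad(J^P=0^-)\,.
\label{odd}
\eeq

There remain the $0^+$ states,
\beq
\psi=\psi_T(x,y)\,|T\ra+\psi_L(x,y)\,|L\ra\,,
\eeq
where $|T\ra$ is the transverse unit tensor divided by $\sqrt2$, and $|L\ra$ has both particles polarized along $L$. Both functions are even in each argument. Under $x\leftrightarrow y$, $\psi_T$ is symmetric and $\psi_L$ is antisymmetric. The combinations with $S=0$ and $S=2$ are
\beq
|I\ra=\f{\sqrt2\,|T\ra+|L\ra}{\sqrt3}\,,\qquad |D\ra=\f{\sqrt2\,|L\ra-|T\ra}{\sqrt3}\,.
\eeq
Now let $P$ project onto the orthonormal functions $f_0=4w^2/\sqrt{10}$ and $f_1=(10-12w^2)/\sqrt{10}$. In this basis
\beq
W=\f{16}{525\pi}\begin{pmatrix}96&-8\\-8&59\end{pmatrix},\quad
Pw^2P=\f18\begin{pmatrix}7&-1\\-1&3\end{pmatrix},\quad
\widehat W\simeq\begin{pmatrix}0.93635&-0.10253\\-0.10253&0.69652\end{pmatrix},
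\label{W}
\eeq
so that $0<\widehat W<1$. The $j=0$ harmonic and the two $j=1$ harmonics are
\beq
|I\ra=\f{3f_0+f_1}{\sqrt{10}}\,|I\ra\,,\qquad
(4y^2-1)|I\ra=\f{3f_1-f_0}{\sqrt{10}}\,|I\ra\,,\qquad f_0\,|D\ra\,.
\label{harm}
\eeq

To fix the sign in (\ref{table}), apply the last term of (\ref{singlet}) to the second of these states. At $n'$, let $e'$ be the unit tangent pointing toward $n$, and let $v$ be the tangential part of the unit vector along $x^5$. Then $y=y'\cos\Theta+(e'\cdot v)\sin\Theta$, and $\sin^2\Theta$ has mean $3/4$. Averaging over $n$ gives
\beq
-\f1{\sqrt3}\;\overline{({\bf 1}-2e'\otimes e')(4y^2-1)}
=\f{4}{5\sqrt3}\Big(v\otimes v-\f{|v|^2}3{\bf 1}\Big)=+\f{2}{3\sqrt5}\,f_0(y')\,|D\ra\,.
\eeq
Thus (\ref{table}) holds as written in the basis (\ref{harm}).

On the orthogonal complement of the three states (\ref{harm}) we have $0\le K\le2$. Therefore $K_{(0)}\le K\le K_{(2)}$, where $K_{(z)}$ equals $K$ on those three states and the constant $z$ on their complement. The operator $K_{(z)}$ commutes with $P$, and its blocks in the basis $f_0,f_1$ are
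\beq
K_{(z)}^{TT}=\begin{pmatrix}\f{101}{15}&\f{13}{15}\\[1mm]\f{13}{15}&\f{19}9+\f z3\end{pmatrix},\quad
K_{(z)}^{TL}=\sqrt2\begin{pmatrix}\f12&\f{13}{30}\\[1mm]\f{19}{30}&\f{19}{18}-\f z3\end{pmatrix},\quad
K_{(z)}^{LL}=\begin{pmatrix}\f{181}{30}&\f{19}{30}\\[1mm]\f{19}{30}&\f{19}{18}+\f{2z}3\end{pmatrix}.
\label{Kz}
\eeq
Writing $f_{ij}=f_i(x)f_j(y)$, the orbifold states with both arguments in the range of $P$ are spanned by
\beq
f_{00}|T\ra\,,\qquad\f{f_{01}+f_{10}}{\sqrt2}|T\ra\,,\qquad f_{11}|T\ra\,,\qquad\f{f_{01}-f_{10}}{\sqrt2}|L\ra\,.
\eeq
Let $H_-$ and $H_+$ be the matrices of $2W\otimes K_{(0)}$ and $2\widehat W\otimes K_{(2)}$ on these four states. They are given exactly by (\ref{block}), (\ref{W}) and (\ref{Kz}). To within $0.001$ in each entry,
\begin{align}
H_-&=\begin{pmatrix}12.541&0.402&-0.135&0.885\\0.402&5.685&0.470&1.007\\-0.135&0.470&2.417&-0.889\\0.885&1.007&-0.889&4.535\end{pmatrix},\\[2mm]
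H_+&=\begin{pmatrix}12.609&0.171&-0.178&0.914\\0.171&7.113&0.451&0.051\\-0.178&0.451&3.870&-0.962\\0.914&0.051&-0.962&6.569\end{pmatrix}.
\end{align}

The Rayleigh quotient of $H_-$ on $(1,\,0.07,\,-0.02,\,0.12)$ is $12.679$, so the spectrum of $H$ extends above $12.67$. In the other direction, (\ref{block}) and $0\le K\le K_{(2)}$ bound the form (\ref{form}) by a block-diagonal one. Its first block is $H_+$. As in (\ref{odd}), the other two are at most $\f43\cdot\f{23}3+2<12.23$ and $\f83\cdot2$. For any positive vector $\xi$, the eigenvalues of $H_+$ are at most $\max_i\sum_j|H_{+ij}|\,\xi_j/\xi_i$. The choice $\xi=(1,\,0.04,\,0.04,\,0.156)$ makes this smaller than $12.77$. By interlacing, the second eigenvalue of $H_+$ is at most the largest absolute row sum of its lower $3\times3$ block, which is below $8$. All these inequalities allow for the rounding.

By the min-max principle and eqns.\,(\ref{J1}) and (\ref{odd}), the spectrum of $H$ above $12.62$ consists of a single nondegenerate eigenvalue,
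\beq
12.67<\lambda_*<12.77\,.
\eeq
Its eigenvector $\psi_*$ is a $0^+$ color singlet. The rest of the $0^+$ spectrum lies below $12.23$, while $H$ has expectation $12.54$ in the state $f_{00}|T\ra$. This purely transverse state therefore carries more than half of the probability in $\psi_*$.

It remains to return to finite $\nu$. Across a cell, $w$ varies by $\O(\sqrt h)$. Together with (\ref{conv}), this shows that the quadratic forms of $H_\nu$ and $H$ agree to $\O(\epsilon)$ on normalized step functions. Hence $\|H_\nu\|\le\lambda_*+\O(\epsilon)$. For the reverse inequality we must approximate $\psi_*$ by a step function. Its eigenvalue equation is
\beq
\lambda_*\psi_*=w(x)K_y\psi_*+w(y)\,\sigma_2K_x\sigma_2\,\psi_*\,,
\eeq
where the subscript shows the variable on which $K$ acts. Let $Q$ subtract from a function its cell averages in $y$. Then $\|QK_y\|=\O(\epsilon)$ by (\ref{conv}), $\|[Q,w(y)]\|=\O(\sqrt h)$, and $Q$ commutes with $\sigma_2K_x\sigma_2$. Applying $Q$ gives $(\lambda_*-8)\|Q\psi_*\|=\O(\epsilon)$, and by symmetry the same holds in $x$. The cell average of $\psi_*$ is thus an orbifold state within $\O(\epsilon)$ of $\psi_*$. Cells belonging to closed channels can be dropped, since they do not contribute to the form of $H_\nu$. This proves the second line of (\ref{main}), in each sector of KK parity.

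Because $\lambda_*$ is isolated, the leading eigenvector in each parity sector converges to $\psi_*$ as $\epsilon\to0$. Their sum approaches $\psi_*(x,y)$ on all pairs $(\ell_1,\ell_2)$, and their difference approaches $(-1)^{\ell_1+\ell_2}\psi_*(x,y)$. Let $z_1,z_2$ be the positions in $x^5$ conjugate to the fifth momenta. The Fourier phase is
\beq
(\ell_1z_1+\ell_2z_2)/R=\tfrac12E\,[\,x(z_1+z_2)+y(z_1-z_2)\,]\,.
\eeq
The sum therefore tends to a fixed square-integrable function of $(Ez_1,Ez_2)$. Both particles lie within a distance of order $1/E$ of the fixed point $x^5=0$. The difference is localized in the same way at $x^5=\pi R$. Near a fixed point each particle interacts with the other and with its mirror image, and these are the two terms of (\ref{orb}). A similar mechanism binds nonrelativistic pairs to a boundary, and raises the critical temperature at the surface of a BCS superconductor \cite{surface}.

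We can also see why the trial states of \cite{CDH,CDHN} miss this eigenvalue. They contain only pairs of equal level, which lie on the lines $x=0$ and $y=0$. By (\ref{G}), the single lattice site common to the two lines couples to the others with norm $\O(\epsilon)$. The two terms of (\ref{orb}) then act separately, and the best such state returns the bulk value $23/3$. Unequal levels are essential, and so are transverse polarizations. For a purely longitudinal $s$-wave singlet, the antisymmetry of $\psi_L$ bounds (\ref{form}) by the sum of the two largest eigenvalues of $K^{LL}_{(2)}\oplus2$, which is $379/45<8.43$.

Imposing $\|\TT\|\le1/2$ in (\ref{main}), we conclude that the orbifold theory satisfies two-body tree-level unitarity up to
\beq
E_{\max}~=~\f{64\pi}{\lambda_*\,m\,g_5^2}~=~\f{15.8\pm0.1}{m\,g_5^2}\,,
\label{final}
\eeq
with relative corrections of $\O(\epsilon)$. Above this energy the criterion fails, and below it no two-particle state violates it. Since $E_{\max}R\simeq5.0/(mg^2)$, the corrections vanish as $mg^2\to0$ at fixed $\theta_0$ and $d$. When only a few levels are open, the exact matrix (\ref{orb}) should be used instead. Warping, brane terms, loops and multiparticle final states lie outside this analysis.

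In terms of the highest level $N=E_{\max}R/2$ that can be pair-produced, (\ref{final}) reads $N/R\simeq7.9/(mg_5^2)$, a tenth of the coupled-channel estimate of \cite{CDH}. The energy (\ref{final}) lies below the optimal 5D limit (\ref{bulk}) by the factor $3\lambda_*/23$, which is between $1.65$ and $1.67$ for every $m$. However large the radius, the tree-level unitarity of the orbifold theory fails first at its fixed points.

\end{document}
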